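\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Genuinely nonabelian partial difference sets\\ of every shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{shape} of a strongly regular graph (SRG) is the point $(k/v,m_1/v)$, where $v$ is the number of vertices, $k$ is the degree, and $m_1$ is the multiplicity of the positive nontrivial eigenvalue. We prove that the shapes of SRGs are dense in the unit square, and that this is already true for the Cayley graphs of partial difference sets (PDSs) whose parameters are impossible in abelian groups. This follows from an existence theorem that supplies an infinite family of PDSs in groups $(\FF_q\rtimes H)\times C_2^{2n}$ for a dense set of values of two independent parameters. The graphs are constructed together with their groups. We prescribe the character sums of subsets of elementary abelian $2$-groups to obtain pieces of bounded size, and we assemble these pieces by the absorbing method.
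\end{abstract}

\section{Motivation and Overview}
\label{sec:intro}

\noindent
``\dots for which sets of parameters $(n,k,\lambda,\mu)$ does a strongly regular graph exist?'' (\cite{Phillips})

\medskip
Partial difference sets, the connection sets of strongly regular Cayley graphs, are among the main sources of answers to this question. Polhill, Davis, Smith, and Swartz \cite{PDSS} call a parameter set \emph{genuinely nonabelian} if it is realized by a PDS in some group but in no abelian group. They argue that nonabelian groups should be by far the richer source of examples, and they ask for further infinite families and for ways to use irreducible representations of degree greater than one.

The infinite families in \cite{PDSS} are obtained by finding a regular group on a known graph: a triangular graph, the point graph of a generalized quadrangle, or a graph of Godsil \cite{Godsil}. The same is true of the block graphs of Steiner systems added by Nelson and Swartz \cite{NS}. The shapes of all these families accumulate only on the boundary of the unit square. Searches inside nonabelian groups have produced SRGs with new parameters, but only sporadic ones \cite{JK,Brady}. Even when no group is required, the known shapes are scarce. Latin square and negative Latin square graphs give the two diagonals of the square, and the constructions of Wallis, Fon-Der-Flaass, and Muzychuk \cite{Wallis,FDF,Muz} give further points. As far as we know, the limiting shapes of all published families (see \cite{BVM}) lie on countably many curves.

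The purpose of this paper is to show that nonabelian groups fill the whole square.

\begin{thm}
\label{thm:dense}
Every point of $[0,1]^2$ is a limit of shapes of strongly regular Cayley graphs with genuinely nonabelian parameters. The groups may be taken to be metabelian.
\end{thm}

In particular, no feasibility condition can exclude an open set of shapes. Theorem~\ref{thm:main} gives the exact parameters and groups. It is an asymptotic existence theorem, and it settles no small case.

Our starting point is the idea of McFarland and Dillon \cite{McF,Dillon}, also present in \cite{Wallis,FDF,Muz}, of placing in each coset of a large elementary abelian subgroup a set with very few nonzero character sums. They use hyperplanes, which forces the density to be the reciprocal of a prime power. We replace hyperplanes by sets of arbitrary dyadic density, and arrange that in each nonlinear irreducible representation the PDS becomes a direct sum of matrices of bounded size.

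The paper is organized as follows. Section~\ref{sec:param} states the existence theorem and deduces Theorem~\ref{thm:dense}. Section~\ref{sec:patterns} introduces the bounded pieces, called patterns. Sections~\ref{sec:matrices} and~\ref{sec:subsets} provide the matrices and subsets from which Section~\ref{sec:three} builds three patterns. Section~\ref{sec:tiling} assembles them into a PDS, and Section~\ref{sec:future} lists some questions.

\section{A Family of Genuinely Nonabelian Parameters}
\label{sec:param}

A \emph{$(v,k,\lambda,\mu)$ PDS} in a group $G$ is an inverse-closed set $D\subseteq G\setminus\{1\}$ whose Cayley graph is a $(v,k,\lambda,\mu)$ SRG. A $k$-regular graph with just two eigenvalues $\theta_1>\theta_2$ on the vectors of sum zero is strongly regular, with $\mu=k+\theta_1\theta_2$ and $\lambda=\mu+\theta_1+\theta_2$.

\begin{defn}
\label{def:adm}
Let $X$ and $W$ be odd positive integers with $W\mid X$, let $y\ge2$ be a power of $2$, and let $m\ge0$. Put
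\begin{gather*}
x=X/y,\qquad w=W/2^m,\qquad b=1-xw,\qquad a=w-b,\\
\rho=(x+1)b,\qquad e=X(X+y),\qquad \eps=1/(2^my),\qquad c_0=\min\{a,b,xb\}.
\end{gather*}
Let $s$ be the least positive integer with $sX\equiv1\pmod y$. The pair $(x,w)$ is \emph{admissible} if $2^mc_0\ge 64s(x+1)$.
\end{defn}

For an admissible pair we have $a,b>0$ and
\begin{equation}
\label{eq:ident}
1-\rho=xa,\qquad y^2\rho(1-\rho)=abe,\qquad w=Wy\eps,\qquad b=(2^my-XW)\eps.
\end{equation}
Hence $a\ZZ+b\ZZ=\eps\ZZ$, and an integer $n$ satisfies $nb\in w\ZZ$ if and only if $Wy\mid n$.

\begin{thm}
\label{thm:main}
Let $(x,w)$ be admissible, and let $q\equiv1\pmod{eW}$ be a sufficiently large power of $2$. Let $H$ be the subgroup of index $e$ in $\FF_q^\times$, and let $K$ be elementary abelian of order $y^2$. Then $G=(\FF_q\rtimes H)\times K$ contains a PDS with nontrivial eigenvalues $aq$ and $-bq$ and parameters
\[
v=\frac{q(q-1)}{x(x+1)},\qquad k=\frac{bq(q-x-1)}{x},\qquad \mu=\frac{(x+1)bq(bq-1)}{x},
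\]
and $\lambda=\mu+(a-b)q$.
\end{thm}

\begin{example}
The pair $x=2049/2048$, $w=683/1024$ is admissible, with $s=1$. Its shapes converge to approximately $(0.666,0.499)$.
\end{example}

\begin{rem}
Formally setting $bq=x+1$ gives the parameters of the block graph of a $2$-$(q,x+1,1)$ design, which is the triangular graph when $x=1$. Thus our parameters extend those of \cite{PDSS,NS} in subgroups of ${\rm AGL}(1,q)$ from bounded smallest eigenvalue to smallest eigenvalue of order $\sqrt v$.
\end{rem}

\begin{lemma}
\label{lem:nonab}
For large $q$, no abelian group contains a PDS with the parameters of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
For a nontrivial PDS in an abelian group, $v$ and $\Delta=(\theta_1-\theta_2)^2$ have the same prime divisors \cite[Theorem 6.1]{Ma}. Here $\sqrt\Delta=wq$ is $W$ times a power of $2$. By Zsigmondy's theorem \cite{Zsig}, $q-1$ has a prime divisor larger than $\log_2q$, and hence larger than $eW$. This prime divides $v$ but not $\Delta$.
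\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense} from Theorem~\ref{thm:main}]
We have $k=\rho v-bq$, and the trace of the adjacency matrix gives $m_1=v(bq-\rho)/(wq)$. So the shapes converge to $(\rho,b/w)$ as $q\to\infty$. Given $0<\alpha_0<\rho_0<1$, the real numbers
\[
x_0=\frac{\alpha_0(1-\rho_0)}{\rho_0-\alpha_0},\qquad w_0=\frac{\rho_0-\alpha_0}{\alpha_0(1-\alpha_0)}
\]
give $(\rho,b/w)=(\rho_0,\alpha_0)$ and $a,b>0$. Choose $u/3^i$ close to $x_0$ with $3\nmid u$. Next choose $w=3^j/2^m$ close to $w_0$, with $m$ large in terms of $i,x_0,w_0$. Since $2$ is a primitive root modulo $3^{i+j}$, there are arbitrarily large powers $y$ of $2$ with $uy\equiv-1\pmod{3^{i+j}}$. Then $X=(uy+1)/3^i$ is an odd multiple of $W=3^j$, and $s\le3^i$. So $(x,w)$ is admissible and close to $(x_0,w_0)$. This covers the triangle below the diagonal, and the complementary graphs cover the other triangle. Lemma~\ref{lem:nonab} completes the proof.
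\end{proof}

From now on $(x,w)$ is a fixed admissible pair, and we write $g=2ey^2$.

\section{Cayley Graphs and Patterns}
\label{sec:patterns}

A \emph{space} is a finite vector space $T$ over $\FF_2$, and $T^*$ is its dual. For $f:T\to\mathbb R$ and $t\in T^*$ we put $\hat f(t)=|T|^{-1}\sum_uf(u)(-1)^{t\cdot u}$. We identify a set with its indicator function, and call $\hat f(0)$ its \emph{density}. A field of characteristic $2$ is identified with its dual by the absolute trace $\Tr$. \emph{Dyadic} means lying in $\ZZ[1/2]$, and powers of $2$ may have negative exponents. An \emph{$(a,b)$-matrix} is a real symmetric matrix, possibly empty, whose eigenvalues lie in $\{a,-b\}$. If $M$ is such a matrix, of order $n$, then
\begin{equation}
\label{eq:row}
nb+{\rm tr}\,M\in w\ZZ,\qquad \sum_{j\ne i}M(i,j)^2=ab+(a-b)M(i,i)-M(i,i)^2.
\end{equation}

Write the multiplication in $G$ as $(u,z,h)(u',z',h')=(u+hu',z+z',hh')$, and let $V=\FF_q\times K$. The group $H$ acts on $V^*=\FF_q\times K^*$ by $h(\xi,\zeta)=(h\xi,\zeta)$. A \emph{cell} is an element $(\xi,\zeta)\in V^*$ with $\xi\ne0$.

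\begin{lemma}
\label{lem:criterion}
Suppose that sets $D_h\subseteq V$, for $h\in H$, have the following properties.
\begin{enumerate}[(i)]
\item $0\notin D_1$, and $(u,z)\in D_{h^{-1}}$ if and only if $(hu,z)\in D_h$.
\item $D_h$ meets $\FF_q\times\{z\}$ in $\rho q$ elements, except that for $(z,h)=(0,1)$ the number is $(\rho-b)q$.
\item The matrix indexed by the cells, with entry $y^2\widehat{D_h}(\alpha)$ in position $(\alpha,h\alpha)$ and zeros elsewhere, is an $(a,b)$-matrix.
\end{enumerate}
Then $D=\bigcup_hD_h\times\{h\}$ is a PDS as in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
By (i), $D$ is inverse-closed and omits the identity. The regular representation of $G$ is the sum of the representations induced from the characters of $V$. Those induced from cells are summands of the representation on functions of cells given by $((u,z,h)f)(\alpha)=(-1)^{\alpha\cdot(u,z)}f(h\alpha)$. Here $D$ acts as $q$ times the matrix in (iii). The others add up to the regular representation of $K\times H$. By (ii), the image of $D$ in $\ZZ[K\times H]$ is $\rho q(K\times H)-bq$. Its value is $k$ on the trivial character and $-bq$ on all others.
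\end{proof}

\begin{defn}
A \emph{pattern} on a space $T$ consists of a finite graph, a set $D_{ij}=D_{ji}\subseteq T$ of density $\rho$ for each edge $ij$, and, for each nonzero $t\in T^*$, an $(a,b)$-matrix $M_t$ indexed by a set $I_t$ of vertices, such that
\[
M_t(i,j)=y^2\widehat{D_{ij}}(t)\quad\text{for all vertices } i\ne j.
\]
Undefined terms are read as $0$. The pattern is \emph{plain} if every $M_t$ has zero diagonal.
\end{defn}

Let $n_i$ be the number of $t$ with $i\in I_t$. Parseval's identity, \eqref{eq:ident}, and \eqref{eq:row} give
\begin{equation}
\label{eq:count}
ab\,ey^2\deg(i)=ab\,n_i+\sum_t\left((a-b)M_t(i,i)-M_t(i,i)^2\right).
\end{equation}
In a plain pattern, therefore, $n_i=ey^2\deg(i)$. Also $Wy$ divides each $|I_t|$, by \eqref{eq:row}.

By a \emph{pair} we now mean a set $\{h,h^{-1}\}$ with $1\ne h\in H$, which we name by either of its elements. Let $\cX$ be the set of all cells and pairs.

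\begin{defn}
A \emph{placement} of a pattern consists of a linear map $\varphi:T^*\to V^*$ and an element $h_i\in H$ for each vertex $i$. Its \emph{footprint} is the list of the elements $h_i\varphi(t)$ for $i\in I_t$, together with the pairs $h_i/h_j$ for edges $ij$. The placement is \emph{proper} if $\varphi$ is injective and the footprint consists of distinct members of $\cX$.
\end{defn}

The footprint of a plain pattern has $g$ times as many cells as pairs. We will obtain the sets $D_h$ by partitioning $\cX$ into footprints. All of the patterns will be plain except for one, whose diagonal entries account for $D_1$.

Fix a generator $\xi_0$ of $\FF_q^\times$. A cell $\alpha=(\xi_0^{j+el},\zeta)$ with $0\le j<e$ has \emph{type} $(j,\zeta)$, and we put $\nu(\alpha)=l\bmod W$. This is well defined because $W$ divides $|H|$. Likewise $\nu(\xi_0^{el})=l\bmod W$ on $H$. The $ey^2$ types are the $H$-orbits on cells. The sum of $\nu$ over the cells of a footprint is
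\begin{equation}
\label{eq:nu}
\sum_in_i\,\nu(h_i)+\sum_t|I_t|\,\nu(\varphi(t)),
\end{equation}
which is $0$ for a plain pattern, since $W\mid e$.

\section{Matrices with Two Eigenvalues}
\label{sec:matrices}

If $R$ is a power of $2$ and $c,c_1,c_2\in\FF_R$ with $c\ne0$, then
\begin{equation}
\label{eq:gauss}
\sum_{p\in\FF_R^2}(-1)^{\Tr(cp_1p_2+c_1p_1+c_2p_2)}=R\,(-1)^{\Tr(c_1c_2/c)}.
\end{equation}
Define matrices indexed by $\FF_R^2$ by letting $P_0$ be the identity and
\[
P_\ell(p,p')=R^{-1}(-1)^{\Tr((p_1+p_1')(p_2+p_2')/\ell)}\qquad(\ell\in\FF_R^\times).
\]
These are mutually unbiased bases of Kerdock type \cite{Kerdock}. By \eqref{eq:gauss}, $P_\ell$ has eigenvalue $(-1)^{\Tr(\ell\eta_1\eta_2)}$ on the character $\eta$, so $P_\ell P_{\ell'}=P_{\ell+\ell'}$. Hence, if $M$ is an $(a,b)$-matrix whose indices carry any labels $\ell_i\in\FF_R$, then
\begin{equation}
\label{eq:twist}
\text{the block matrix }\left(M(i,j)P_{\ell_i+\ell_j}\right)_{i,j}\text{ is an $(a,b)$-matrix.}
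\end{equation}

To \emph{mix} $4^n$ indices of a matrix is to conjugate by the orthogonal matrix that acts on these indices as $2^{-n}$ times the character table of $\FF_2^{2n}$ and fixes the others. If the indices come from distinct direct summands, each of their diagonal entries is replaced by the mean of these entries.

\begin{lemma}
\label{lem:matrices}
Let $\eta>0$.
\begin{enumerate}[(i)]
\item There is a nonempty $(a,b)$-matrix $F$ with zero diagonal whose nonzero entries all have the same absolute value, a power of $2$ that is at most $\eta$.
\item If $d\in\eps\ZZ$ and $|d|<\min\{a,b\}$, there is a dyadic $(a,b)$-matrix with diagonal $(d,0,\dots,0)$ whose other entries are at most $\eta$ in absolute value. For $d=0$, its order can be any sufficiently large multiple of $Wy$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Call an $(a,b)$-matrix \emph{good} if its diagonal entries lie in the grid $\eps\ZZ\cap[-b,a]$ and its other nonzero entries are, up to sign, powers of $2$. The matrices $S_0=(0)$ and $S_{n+1}=\left(\begin{smallmatrix}S_n&I\\I&-S_n\end{smallmatrix}\right)$ of \cite{Huang} satisfy $S_n^2=nI$. For a grid point $c$ and $n=(a-c)(b+c)/\eps^2$, the matrix
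\[
\begin{pmatrix}cI&\eps S_n\\ \eps S_n&(a-b-c)I\end{pmatrix}
\]
is good. Take the direct sum over all $c$, and add summands $(a)$ and $(-b)$ to make the trace zero. The distribution $\fm$ of the diagonal entries has mean zero and is positive on the whole grid. We will change it into the point mass $[0]$.

We claim that $\fm$ can be replaced by $\fm+\kappa\left(2[c]-[c-\eps]-[c+\eps]\right)$ for any rational $\kappa>0$ for which this is nonnegative. After taking a direct sum of copies, we may assume that $\kappa$ times the order is an integer $N$. Choose $N$ indices with each of the diagonal entries $c\pm\eps$. Take a copy of the matrix for each $p\in\ZZ_4^{2N}$. In copy $p$, number the chosen indices $1,\dots,2N$ so that number $l$ has diagonal entry $c+(-1)^{l+\sum p_i}\eps$. For each $l$ and each line of $\ZZ_4^{2N}$ in the $l$th coordinate direction, mix the four indices numbered $l$. Their principal submatrix now has diagonal entries $c$ and other entries $0$ or $\pm\eps$. Two lines share at most one point, so every other off-diagonal entry is a single old entry times $\pm1$, $\pm\frac12$, or $\pm\frac14$. The matrix is still good, which proves the claim.

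As in \cite{CW}, we follow these steps through the potential $U_\fm(c)=\sum_{c'}\fm(c')|c-c'|-|c|$, which determines $\fm$. A step at $c$ lowers $U_\fm(c)$ by $2\eps\kappa$ and changes no other value on the grid. Suppose that the support of $\fm$ is an interval of the grid with $0$ in its interior, so that $U_\fm>0$ on the interior. Let $\fm'$ be a rational distribution of mean zero on this interval, positive on the interior, with $U_{\fm'}\le U_\fm$. We can reach $\fm'$ in $n$ rounds, each of which lowers the potential at every interior point by $(U_\fm-U_{\fm'})/n$. Indeed, for large $n$ the interior masses stay positive, while the masses at the ends decrease to their final values.

If the interval is $\{-\eps,0,\eps\}$, take $\fm'=[0]$. Otherwise delete an end point other than $\pm\eps$, choose a rational $\fm''$ of mean zero whose support is the shorter interval, and take $\fm'=(1-\kappa)[0]+\kappa\fm''$ with $\kappa$ small. By induction we obtain a good matrix $M$ with zero diagonal.

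For each position $f=\{i,j\}$ of a nonzero entry, put $R_f=2^n/|M(i,j)|$, with $n$ large. Label the original indices by elements of $\FF_{R_f}$, all distinct except that $\ell_i=\ell_j$. Apply \eqref{eq:twist} for each $f$ in turn. All nonzero entries now have absolute value $2^n/\prod_fR_f$. One more application, with distinct labels, makes this at most $\eta$.

(ii) Add to the initial matrix in (i) a summand obtained by mixing four indices, from four good matrices, with diagonal entries $d,-d,0,0$. Restore trace zero and run the same steps, without requiring goodness. The mass at $0$ stays positive, so by taking enough copies we can always leave one copy of these four indices untouched. Undoing their mixing at the end gives a matrix with diagonal $(d,-d,0,\dots,0)$.

Write $d=n_1a-n_2b$ with integers $n_1,n_2\ge0$. Add $n_1$ summands $(a)$ and $n_2$ summands $(-b)$. Mix their indices with the index of $-d$ and with one index from each of enough new copies of $F$ to reach a power of $4$. The diagonal is now $(d,0,\dots,0)$. Finally, mix each index other than the first with $4^n-1$ indices from distinct new copies of $F$. For large $n$, all off-diagonal entries are at most $\eta$.

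For $d=0$ we may instead start from $b/\eps$ summands $(a)$ and $a/\eps$ summands $(-b)$. The resulting order is congruent to $Wy$ modulo the order of $F$, which is itself a multiple of $Wy$. Direct sums of this matrix and $F$ have every large multiple of $Wy$ as their order.
\end{proof}

\section{Subsets with Prescribed Character Sums}
\label{sec:subsets}

\subsection{Absolute values, positions, and signs}

We first control the absolute values of the Fourier coefficients of a set, then their positions, and finally their signs.

\begin{lemma}
\label{lem:flat}
Let $\pi$ be a probability vector with entries in $2^{-J}\ZZ$. Some space has a partition into sets $C_l$ of density $\pi_l$ with $\widehat{C_l}(t)\in\{0,\pm2^{-J}\}$ for all $t\ne0$. Exactly $4^J\pi_l(1-\pi_l)$ of these coefficients of $C_l$ are nonzero.
\end{lemma}

\begin{proof}
The case $J=0$ is trivial. For $J>0$, an even number of the integers $2^J\pi_l$ are odd. Rounding half of them up and half down, we write $\pi=(\pi'+\pi'')/2$, where $\pi',\pi''$ are probability vectors over $2^{1-J}\ZZ$ and $\pi_l'-\pi_l''\in\{0,\pm2^{1-J}\}$. Take partitions of $T'$ and $T''$ for these. Partition $\FF_2\times T'\times T''$ according to $T'$ where the first coordinate is $0$, and according to $T''$ elsewhere. Each coefficient at a nonzero character is $0$, or $(\pi_l'-\pi_l'')/2$, or $\pm\frac12$ times an old one. The count follows from Parseval's identity.
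\end{proof}

\begin{lemma}
\label{lem:interp}
Let $S$ be a space and $N\ge1$. For every large power $R$ of $2$ there are an injective linear map $A:S^*\to\FF_R$ and linearly independent $\ell_1,\dots,\ell_N\in\FF_R$ with the following property. For any functions $f_i:S^*\setminus\{0\}\to\FF_2$, there is a linear map $B:S^*\to\FF_R$ with $\Tr(\ell_iB(t)/A(t))=f_i(t)$ for all $i$ and all $t\ne0$.
\end{lemma}

\begin{proof}
Regard the $\ell_i$ and the values of $A$ on a basis as indeterminates. The rational functions $\ell_i/A(t)$ are linearly independent over $\FF_2$, since the $A(t)$ are distinct linear forms. A nonzero polynomial does not vanish identically on a large field, so some specialization in $\FF_R$ keeps these functions defined and independent. Choose $B_j\in\FF_R$ so that $\Tr(\ell_iB_j/A(t))$ equals $f_i(t)$ if the first nonzero coordinate of $t$ is the $j$th, and equals $0$ otherwise. Put $B(t)=\sum_jt_jB_j$.
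\end{proof}

\begin{lemma}
\label{lem:route}
Let $S$ be a space and $N\ge1$. There are a space $Y$ and disjoint sets $\Gamma_1,\dots,\Gamma_N\subseteq Y^*\setminus\{0\}$, of a common size $2^n$, with the following property. For every map $c:S^*\setminus\{0\}\to\{1,\dots,N\}$ there are linear maps $\phi_p:S^*\to Y^*$, for $p\in\FF_2^n$, such that $p\mapsto\phi_p(t)$ is a bijection onto $\Gamma_{c(t)}$ for each $t\ne0$.
\end{lemma}

\begin{proof}
At first allow any common size, with the same number of maps. Use Lemma~\ref{lem:interp}, and define the surjection $P:\FF_R\to\FF_2^N$ by $P(\eta)=(\Tr(\ell_i\eta))_i$. Let $\Gamma_i\subseteq\FF_R^2$ consist of the $(\xi,\xi\eta)$ for which $\xi\ne0$ and $P(\eta)$ is the $i$th unit vector. Choose $B$ so that $P(B(t)/A(t))$ is the $c(t)$th unit vector. Then the maps
\[
t\mapsto\xi\,\big(A(t),\,B(t)+\eta A(t)\big)\qquad(\xi\in\FF_R^\times,\ \eta\in\ker P)
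\]
give a solution of size $(R-1)R/2^N$. Placing two solutions in the two summands of a direct sum adds their sizes. The greatest common divisor of the sizes for $R$ and $2R$ is a power of $2$, so every large power of $2$ occurs.
\end{proof}

The next result realizes any family of signed graphs by character sums, subject only to the count forced by Parseval's identity.

\begin{thm}
\label{thm:realize}
Let $\Lambda$ be a finite graph and $Z$ a space. Give each edge $ij$ a function $\pi_{ij}:Z\to[0,1]\cap2^{-J}\ZZ$. Let $\Lambda_1,\dots,\Lambda_N$ be subgraphs, where $\Lambda_c$ has signs $\sigma_c(ij)=\pm1$ on its edges and labels $z_c(i)\in Z$ on its vertices. Suppose that for every edge $ij$ and every $z\in Z$,
\begin{equation}
\label{eq:match}
\#\{c: ij\in\Lambda_c,\ z_c(i)+z_c(j)=z\}=4^J\pi_{ij}(z)(1-\pi_{ij}(z)).
\end{equation}
Then there are a space $T_1$, disjoint sets $\Sigma_1,\dots,\Sigma_N\subseteq T_1^*\setminus\{0\}$ whose common size is a power of $2$, and a power $\omega$ of $2$, as follows. For every large power $R$ of $2$ there are sets $D_{ij}\subseteq Z\times T_1\times\FF_R^2$ with
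\[
\widehat{D_{ij}}(\tau,t,\eta)=
\begin{cases}
\widehat{\pi_{ij}}(\tau)&\text{if }(t,\eta)=(0,0),\\
(\omega/R)\,\sigma_c(ij)\chi_i\chi_j&\text{if }t\in\Sigma_c\text{ and }ij\in\Lambda_c,\\
0&\text{otherwise,}
\end{cases}
\]
where $\chi_i=\pm1$ depends only on $i$ and $(\tau,t,\eta)$.
\end{thm}

\begin{proof}
For each edge $ij$ and each $z$, Lemma~\ref{lem:flat} gives a set $C_{ij,z}$ of density $\pi_{ij}(z)$. By adding unused coordinates we may take all these sets in one space $S$. By \eqref{eq:match}, we can match the nonzero characters in the support of $\widehat{C_{ij,z}}$ with the indices $c$ counted there. Apply Lemma~\ref{lem:route} to this matching, extended arbitrarily, and let $\phi^*_{ij,z,p}:Y\to S$ be the duals of the resulting maps. Put $T_1=Y\times\FF_2^n$, $\Sigma_c=\Gamma_c\times(\FF_2^n)^*$, and
\[
D'_{ij}=\{(z,u,p)\in Z\times T_1:\phi^*_{ij,z,p}(u)\in C_{ij,z}\}.
\]
The indicator function of this set is
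\[
\pi_{ij}(z)+\sum_{0\ne t'\in S^*}\widehat{C_{ij,z}}(t')(-1)^{\phi_{ij,z,p}(t')\cdot u}.
\]
If $ij\in\Lambda_c$, each element of $\Gamma_c$ occurs here with nonzero coefficient for exactly one triple $(z,p,t')$, and then $z=z_c(i)+z_c(j)$. No other nonzero element of $Y^*$ occurs. Put $\omega=2^{-J-n}|Z|^{-1}$. For $t\in\Sigma_c$ and $ij\in\Lambda_c$ we get
\[
\widehat{D'_{ij}}(\tau,t)=\omega\,\sigma_c(ij)(-1)^{f_{ij}(t)}(-1)^{\tau\cdot(z_c(i)+z_c(j))},
\]
where $f_{ij}(t)\in\FF_2$ does not depend on $\tau$. The coefficient at $(\tau,0)$ is $\widehat{\pi_{ij}}(\tau)$, and all others vanish.

It remains to remove the signs $f_{ij}$, which we extend by zero. Number the vertices and apply Lemma~\ref{lem:interp} to $T_1$, with one $\ell_i$ for each vertex. Choose $B_j$ so that $\Tr(\ell_iB_j(t)/A(t))$ is $f_{ij}(t)$ for $i<j$ and is $0$ for $i\ge j$. Writing $\ell=\ell_i+\ell_j$ and $B=B_i+B_j$, define $\beta_{ij}:\FF_R^2\to T_1$ by
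\[
t\cdot\beta_{ij}(p)=\Tr\left(A(t)^2p_1p_2/\ell+\ell A(t)p_1+B(t)p_2/\ell\right).
\]
This is legitimate because the right side is additive in $t$. Let $D_{ij}$ consist of the $(z,u,p)\in Z\times T_1\times\FF_R^2$ with $(z,u+\beta_{ij}(p))\in D'_{ij}$. Then $\widehat{D_{ij}}(\tau,t,\eta)$ is $\widehat{D'_{ij}}(\tau,t)$ times the mean of $(-1)^{t\cdot\beta_{ij}(p)+\eta\cdot p}$. For $t=0$, this mean is $1$ if $\eta=0$ and is $0$ otherwise. For $t\ne0$, \eqref{eq:gauss} shows that it is $R^{-1}(-1)^{\Tr\,\Theta}$, where
\[
\Theta=\frac{\ell B(t)}{A(t)}+\frac{\ell^2\eta_2}{A(t)}+\frac{\eta_1B(t)+\ell\eta_1\eta_2}{A(t)^2}.
\]
The first term has trace $f_{ij}(t)$. The rest is the sum of an expression in $i$ and the same expression in $j$, and so is absorbed in $\chi_i\chi_j$.
\end{proof}

\subsection{The identity coset}

The set $D_1$ will be pulled back from the set $E$ of the next lemma. Part (iv) is needed because the trace condition in \eqref{eq:row} must hold for each type separately. This is the only place where we use the full inequality in Definition~\ref{def:adm}.

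\begin{lemma}
\label{lem:E}
There are a space $Z_1$ and a set $E\subseteq Z_1\times K$ with the following properties, where $d(t,\zeta)=y^2\hat E(t,\zeta)$ for $0\ne t\in Z_1^*$ and $\zeta\in K^*$.
\begin{enumerate}[(i)]
\item $0\notin E$. The slice $E_z\subseteq Z_1$ has density $\rho$ for $z\ne0$, and $E_0$ has density $\rho-b$.
\item $d(t,\zeta)\in\eps\ZZ$ and $|d(t,\zeta)|<\min\{a,b\}$.
\item $\sum_{t,\zeta}\left((a-b)d(t,\zeta)-d(t,\zeta)^2\right)=-ab\,ey^2$.
\item There is a map $j:Z_1^*\setminus\{0\}\to\{0,\dots,e-1\}$ such that, for every $j_0$, every $\zeta$, and every $q$ as in Theorem~\ref{thm:main}, we have $|H|b+\sum_{j(t)=j_0}d(t,\zeta)\in w\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\eps\le c_0/128$, there is an odd multiple $b'$ of $\eps$ in $[c_0/8,c_0/4]$. Write $xb-b'=b''+2\eps\kappa$ with $b''\in2\eps\ZZ$ and $0<\kappa\le1$. Then $2y\kappa$ is an integer. Apply Lemma~\ref{lem:flat} with $2^{-J}=2\eps$ to get disjoint sets $C_1,\dots,C_4\subseteq S$ of densities $2b'$, $b-b'$, $b''$, $2\eps$. (Their sum is $\rho$ rounded up to a multiple of $2\eps$.) Translate so that $0\in C_2$. Let $C'$ have density $\kappa$ in a space $S'$ of order $2y$. For $\iota\in\FF_2$, define subsets of $S_0=S\times\FF_2\times S'$ by
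\begin{align*}
C^+&=\left((C_1\cup C_2\cup C_3)\times\FF_2\times S'\right)\cup\left(C_4\times\FF_2\times C'\right),\\
C^-&=\left(C_1\times\{\iota\}\times S'\right)\cup\left(C_2\times\FF_2\times S'\right).
\end{align*}
Then $0\in C^-\subseteq C^+$, and the densities are $b$ and $\rho$. At nonzero characters, the coefficients of $C^+$ lie in $(\eps/y)\ZZ$ and have absolute value at most $8\eps$. Those of $C^-$ lie in $\eps\ZZ$ and have absolute value at most $b'$.

There are at least $c_0/(32\eps^2)$ characters $t\ne0$ with $\widehat{C_1}(t)\ne0$. At the corresponding characters $(t,1,0)$, the coefficient of $C^+$ is $0$ and that of $C^-$ is $\pm\eps$. Choose $\iota$ so that at least half of these signs are positive, and call these characters \emph{marked}. Their number is at least
\[
c_04^my^2/64\ge s(x+1)2^my^2>esW,
\]
by admissibility and $xw<1$.

Let $K_1\le K$ have order $y$. For each other coset of $K_1$, take a new space and in it a set of density $\rho$ containing $0$, with nontrivial coefficients in $\{0,\pm\eps/y\}$. Let $Z_1$ be the product of $S_0$ and these spaces, and pull all the sets back to $Z_1$. Put $E_0=C^+\setminus C^-$ and $E_z=C^+$ for $0\ne z\in K_1$. For $z\notin K_1$, let $E_z$ be the set of its coset. Then (i) holds. We have $d(t,\zeta)=\sum_z(-1)^{\zeta\cdot z}\widehat{E_z}(t)$. For $t\in S_0^*$ this is $-\widehat{C^-}(t)$ or $y\widehat{C^+}(t)-\widehat{C^-}(t)$, and for other $t$ it is $0$ or $\pm\eps$. As $8y\eps\le c_0/8$, we get (ii).

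Since $0\in E_z$ exactly when $z\ne0$, Fourier inversion gives
\begin{equation}
\label{eq:total}
\sum_{t\ne0}d(t,\zeta)=\begin{cases}b-1+y^2(1-\rho)&\text{if }\zeta=0,\\ b-1&\text{otherwise.}\end{cases}
\end{equation}
Thus $\sum_{t,\zeta}d=-y^2xb$. By Parseval's identity,
\[
\sum_{t,\zeta}d^2=y^2\left((y^2-1)\rho(1-\rho)+xb(1-xb)\right).
\]
Now (iii) follows from $(a-b)xb+xb(1-xb)=\rho(1-\rho)$ and \eqref{eq:ident}.

For (iv), work modulo $w=Wy\eps$. We have $e\equiv X^2$ and $e|H|\equiv-1$ modulo $y$, so $es\equiv X$ and $|H|X\equiv-s$ modulo $y$. As $W$ divides $|H|$, \eqref{eq:ident} gives $|H|b\equiv sW\eps$. Since $W\mid X$, the number $y^2(1-\rho)=Xya$ lies in $w\ZZ$. So \eqref{eq:total} is congruent to $b-1=-XW\eps\equiv-esW\eps$ for every $\zeta$. A marked character has $d(t,\zeta)=-\eps$ for every $\zeta$. Assign $sW$ marked characters to each $j_0\ne0$ and all remaining characters to $j_0=0$. Each of the sums in (iv) is then congruent to $-sW\eps$.
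\end{proof}

\section{Three Patterns}
\label{sec:three}

Put $\eta_0=\min\{\rho,1-\rho\}/g$. Call an $(a,b)$-matrix \emph{small} if it is dyadic and its off-diagonal entries are at most $\eta_0$ in absolute value. By Lemma~\ref{lem:matrices} we may fix a small matrix $M^\circ$ with zero diagonal whose order $n_0$ is $W$ times a power of $2$. We also fix a matrix $F$ as in Lemma~\ref{lem:matrices}(i), with index set $I$ and nonzero entries $\pm\omega_F$.

\subsection{The basic pattern}

Theorem~\ref{thm:realize} produces matrix entries $\pm y^2\omega/R$, which are much smaller than those of $F$. We make up for this by a blow-up. Put $r=\omega_FR/(y^2\omega)$. For large $R$ there are distinct $\ell_i\in\FF_r$, for $i\in I$, and an injective linear map $A:T_1^*\to\FF_r$. For $(i,p),(j,p')\in I\times\FF_r^2$ with $i\ne j$, define the \emph{shift} $u(i,p;j,p')\in T_1$ by
\[
t\cdot u(i,p;j,p')=\Tr\left(A(t)(p_1+p_1')(p_2+p_2')/(\ell_i+\ell_j)\right).
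\]
For each $t\ne0$, \eqref{eq:twist} with labels $\ell_i/A(t)$ shows that the entries
\begin{equation}
\label{eq:boost}
r^{-1}F(i,j)(-1)^{t\cdot u(i,p;j,p')}
\end{equation}
form an $(a,b)$-matrix of order $|I|r^2$ with zero diagonal. Its nonzero entries are $\pm y^2\omega/R$. We always take $R$ so large that $n_0$ divides $|I|r^2$, which is possible because $W$ divides $|I|$.

Apply Theorem~\ref{thm:realize} to the graph of nonzero entries of $F$, with $Z=0$ and $\pi_{ij}=\rho$. For the $\Lambda_c$ take $4^J\rho(1-\rho)$ copies of the whole graph, with the signs of $F$. Replace each vertex $i$ by $\{i\}\times\FF_r^2$ and each edge by a complete bipartite graph. Give each new edge the set $D_{ij}$ translated by its shift. The nonzero matrices of coefficients are then the matrices \eqref{eq:boost}, conjugated by diagonal matrices of signs. So we have a plain pattern $\cP_0$, the \emph{basic pattern}.

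Let $N_0=\sum_t|I_t|$ be its number of cells. Then $N_0$ is $\rho(1-\rho)|I|$ times a power of $2$, and it is a multiple of $n_0$.

\subsection{Completing a pattern}

We need the following consequence of \cite[Theorem 1.2]{BKLOT}. Fix $n\ge3$ and $C$. Suppose that an $n$-partite graph has sufficiently large parts of equal size $N$, and that each vertex has the same number of neighbors, at least $N-C$, in each part other than its own. Then its edges can be partitioned into $n$-cliques.

\begin{lemma}
\label{lem:design}
Let $n\ge3$ and $L\ge1$. Consider a bipartite graph with edge weights in $[0,1]\cap L^{-1}\ZZ$ and integer weighted degrees. It can be extended to an $n$-partite graph, with its two sides inside the first two parts, so that the following hold. Every new edge has weight $1$ and contains a new vertex. Some multiset of $n$-cliques, of size divisible by $L$, covers each edge $L$ times its weight.
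\end{lemma}

\begin{proof}
Call the sides $A$ and $B$. By the integrality of flows, the matrix of weights can be rounded to a $(0,1)$-matrix with the same line sums. Subtracting this from $L$ times the matrix of weights and repeating, we write the latter as a sum of bipartite graphs $B_1,\dots,B_L$ with the same degrees.

Take a large complete $n$-partite graph with equal parts, the first two containing $A$ and $B$. For each element of $A\times B$ that is not an edge of $B_1$, delete the edges of an $n$-clique through it, using different vertices of the last $n-2$ parts each time. The resulting graph satisfies the hypotheses above. It still does when $B_1$ is replaced by any $B_l$. Take one partition into cliques for each $l$.
\end{proof}

\begin{thm}
\label{thm:complete}
Let $Z$ be a space. For each nonzero $\tau\in Z^*$, let $M_\tau$ be a small matrix indexed by a subset of a finite set $\Omega$. Suppose that any two elements of $\Omega$ lie together in at most $g$ of these index sets, and that
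\begin{equation}
\label{eq:even}
\sum_\tau\sum_{j\ne i}M_\tau(i,j)^2\in gab\,\ZZ\qquad\text{for all }i\in\Omega.
\end{equation}
Then there is a pattern on a space $Z\times T$ with $M_{(\tau,0)}=M_\tau$ and the following properties. For $t\ne0$, the matrix $M_{(\tau,t)}$ has zero diagonal and order divisible by $n_0$, and its index set does not depend on $\tau$. The sum of these orders, over all $(\tau,t)$ with $t\ne0$, is divisible by $N_0$.
\end{thm}

\begin{proof}
Adding an element if necessary, assume that $|\Omega|$ is odd. On the complete graph on $\Omega$ put
\[
\pi_{ij}(z)=\rho+y^{-2}\sum_\tau M_\tau(i,j)(-1)^{\tau\cdot z}\in[0,1].
\]
Let the \emph{weight} of $ij$ be the mean of $\pi_{ij}(1-\pi_{ij})$ divided by $\rho(1-\rho)$. This equals $1-2\sum_\tau M_\tau(i,j)^2/(gab)$, so all weighted degrees are even integers. Every edge added below has $\pi=\rho$ and weight $1$. Choose $J$ so large that all values of $\pi$ lie in $2^{-J}\ZZ$, and that $L=4^J|Z|\rho(1-\rho)$ times each weight is an even integer.

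\emph{Step 1: bipartite pieces.} For each $i\in\Omega$ take a new vertex $i'$. For each ordered $(i,j)$ with $i\ne j$ take new vertices $p_{ij},p'_{ij}$, and let $\kappa_{ij}$ be half the weight of $ij$. Form the following weighted graphs:
\begin{itemize}
\item for each $(i,j)$, the cycle $i,j,p'_{ij},p_{ij}$, with consecutive weights $\kappa_{ij}$, $1-\kappa_{ij}$, $\kappa_{ij}$, $1-\kappa_{ij}$;
\item for each $i$, the union over $j$ of the paths $i,p_{ij},i'$, with weights $\kappa_{ij}$, $1-\kappa_{ij}$;
\item the union over all $(i,j)$ of the paths $i',p_{ij},p'_{ij},j$, with weights $\kappa_{ij}$, $1-\kappa_{ij}$, $\kappa_{ij}$.
\end{itemize}
Each piece is bipartite and has integer weighted degrees. Together they give each edge $ij$ its weight and each new edge weight $1$.

\emph{Step 2: signed subgraphs.} Fix $i_1,i_2\in I$ with $F(i_1,i_2)\ne0$. Apply Lemma~\ref{lem:design} to each piece, with $n=|I|+2$ and with separate new vertices. In each piece, give the first two parts the \emph{colors} $i_1$ and $i_2$, and color the other parts bijectively by $I$. Call the vertices of these other parts \emph{auxiliary}; each belongs to only one piece. Delete the edges whose colors give a zero entry of $F$. Let $\Lambda$ be the union of what remains. Each clique leaves a subgraph of $\Lambda$, which we sign according to $F$. It has exactly one \emph{main} edge, meaning an edge with no auxiliary end.

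A main edge $ij$ lies in $4^J\sum_z\pi_{ij}(z)(1-\pi_{ij}(z))$ of these subgraphs. Assign each $z\in Z$ to $4^J\pi_{ij}(z)(1-\pi_{ij}(z))$ of them. A subgraph has $|Z|^{n-1}$ vertex labelings by $Z$ for which the labels on the main edge add up to the assigned value. Replace it by $|Z|^{n-1}$ copies of each of these labeled subgraphs. On every other edge the sum of the labels is equidistributed. So \eqref{eq:match} holds, with $2^J|Z|^{n-1}$ in place of $2^J$, and we apply Theorem~\ref{thm:realize}. Put $T=T_1\times\FF_R^2$.

\emph{Step 3: the blow-up.} Replace each auxiliary vertex of color $i$ by a copy of $\{i\}\times\FF_r^2$, omitting $(i_1,0)$ and $(i_2,0)$. The other vertices are not replaced. In each piece they play the part of $(i_1,0)$ or $(i_2,0)$, according to their color. Replace edges by complete bipartite graphs and translate their sets by the shifts, as for $\cP_0$. This is unambiguous, since a main edge has shift $0$ and any other edge belongs to just one piece.

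The vertex set of each $\Lambda_c$ has become a copy of $I\times\FF_r^2$. A character $(\tau,t,\eta)$ with $t\in\Sigma_c$ gives on this copy the matrix \eqref{eq:boost}, conjugated by signs. The character $(\tau,0,0)$ gives the off-diagonal part of $M_\tau$, and all other characters give zero. So we have a pattern. The sum of the new orders is $N|Z||\Sigma_1|R^2|I|r^2$, where the number $N$ of subgraphs is a multiple of $L$. For large $R$ this is a multiple of $N_0$.
\end{proof}

\subsection{The switching pattern and the root pattern}

Let $Z^*$ have basis $\tau_0,\tau_1,\dots,\tau_g$. Take $M_{\tau_1}=\dots=M_{\tau_g}=M^\circ$ on $\Omega=\{1,\dots,n_0\}$, and let every other $M_\tau$ be empty. Then \eqref{eq:even} holds by \eqref{eq:row}. Theorem~\ref{thm:complete} gives a plain pattern $\cP_1$, the \emph{switching pattern}. Since the index set of $M_{(\tau,t)}$ does not depend on $\tau$ for $t\ne0$, it has the following property.

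\begin{lemma}
\label{lem:swap}
In a placement of $\cP_1$, interchanging the images of the basis vectors $\tau_0$ and $\tau_1$ replaces the $n_0$ elements $h_i\varphi(\tau_1)$ of the footprint by the elements $h_i\varphi(\tau_0)$, and leaves the rest of the footprint unchanged.
\end{lemma}

From now on, implied constants depend only on $x$ and $w$, and \emph{almost surely} means with probability $1-O(1/q)$.

\begin{lemma}
\label{lem:root}
For large $q$ there are a set $D_1\subseteq V$, satisfying (i) and (ii) of Lemma~\ref{lem:criterion} for $h=1$, and a proper placement of a pattern of size $O(1)$, with the following properties.
\begin{enumerate}[(i)]
\item $y^2\widehat{D_1}(h_i\varphi(t))=M_t(i,i)$ for $i\in I_t$, and $\widehat{D_1}$ vanishes on all cells outside the footprint.
\item Let $\cX'$ be the complement of the footprint in $\cX$. The number of cells of each type in $\cX'$ is a multiple of $n_0$, and their values of $\nu$ add up to $0$ over all types. The total number of cells in $\cX'$ is a multiple of $N_0$ and is $g$ times the number of pairs.
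\end{enumerate}
\end{lemma}

\begin{proof}
Take $E$, $d$, and $j$ from Lemma~\ref{lem:E}. For each $(t,\zeta)$ with $t\ne0$, let $M_{(t,\zeta)}$ be a small matrix with diagonal $(d(t,\zeta),0,\dots,0)$, and assign it the type $(j(t),\zeta)$. By \eqref{eq:row} and Lemma~\ref{lem:E}(iv), the orders for each type add up to $|H|$ modulo $Wy$. By Lemma~\ref{lem:matrices}(ii) we can assign further small matrices, with zero diagonal, so that every type has the same total order $c\equiv|H|\pmod{N_0}$. Note that $c$ is odd. We may add $N_0/n_0$ copies of $M^\circ$ to every type as often as we wish. Index the added matrices by a basis of a new dual space $Z_2^*$, and put $Z=Z_1\times K\times Z_2$. All other $M_\tau$ are empty.

We now group the indices of these matrices into vertices. The \emph{root} $o$ receives the first index of every $M_{(t,\zeta)}$, and one index from each of enough added matrices to make its number of indices congruent to $ey^2$ modulo $g$. There are $ey^2c$ indices in all, so the number remaining is $gn$ for some integer $n$. With enough copies of $M^\circ$, no matrix has order larger than $n$. List the remaining indices matrix by matrix and deal them cyclically to $n$ vertices. Each receives $g$ indices from distinct matrices. Then \eqref{eq:even} holds by \eqref{eq:row} and, at the root, Lemma~\ref{lem:E}(iii). Theorem~\ref{thm:complete} gives a pattern on $Z\times T$. It depends on $q$ only through $|H|\bmod N_0$, so its size is $O(1)$.

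By Weil's bound \cite[Theorem 5.41]{LN}, given $O(1)$ distinct elements $c_i\in\FF_q$, there is $\xi$ for which the $\xi+c_i$ lie in any prescribed cosets of the subgroup $H^W$ of $W$th powers in $H$. Choosing the images of a basis one at a time, we get a linear map $\varphi_1:Z_1^*\to\FF_q$ with $\varphi_1(t)\in\xi_0^{j(t)}H^W$ for all $t\ne0$. Put $\varphi(t,\zeta)=(\varphi_1(t),\zeta)$. Send each basis vector of $Z_2^*$ to a cell of its assigned type with $\nu=0$, and send a basis of $T^*$ to any cells. At each step choose the first coordinate outside the span of the earlier ones. Put $h_o=1$ and choose the other $h_i$ at random. The placement is almost surely proper. Let $D_1$ be the preimage of $E$ under the surjection $V\to Z_1\times K$ dual to the restriction of $\varphi$. Then $D_1$ has the stated properties, including (i).

Each type has $|H|$ cells, and the footprint contains $c$ of them modulo $n_0$. In total it contains $ey^2c$ cells modulo $N_0$. By \eqref{eq:count} and Lemma~\ref{lem:E}(iii), we have $n_o=ey^2(\deg(o)+1)$, and $n_i=ey^2\deg(i)$ for $i\ne o$. So in the footprint, as in $\cX$, the number of cells is $ey^2$ more than $g$ times the number of pairs. Finally, every term of \eqref{eq:nu} is $0$ modulo $W$, and the sum of $\nu$ over all cells is $0$ because $W$ is odd. This proves (ii).
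\end{proof}

\section{Assembling the PDS}
\label{sec:tiling}

A \emph{block} is the footprint of a proper placement of $\cP_0$ or $\cP_1$, and it is \emph{basic} in the first case. A subset of $\cX$ is \emph{tileable} if it is a disjoint union of blocks. We show that $\cX'$ is tileable. The argument follows the absorbing method \cite{RRS}, with a lattice of counts as in \cite{KM}, a sparse template as in \cite{Mont}, and a correction of weights as in \cite{GKLO}.

Two cells have the same \emph{kind} if they have the same type and the same value of $\nu$. The pairs form one further kind. There are $O(1)$ kinds, each of size $\Theta(q)$. For $S\subseteq\cX$, let $[S]$ be the vector that counts its elements of each kind. Let $\cL$ be the lattice generated by the vectors of blocks, and call $S$ \emph{balanced} if $[S]\in\cL$. As $q$ varies, there are only finitely many possibilities for the set of vectors of blocks.

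\begin{lemma}
\label{lem:balanced}
The set $\cX'$ is balanced.
\end{lemma}

\begin{proof}
Write $\langle\ft,\nu\rangle$ for the unit vector of a kind of cell, and work modulo $\cL$. Place $\cP_1$ so that the images of a basis have linearly independent first coordinates, with $\varphi(\tau_0)$ and $\varphi(\tau_1)$ of any prescribed kinds. Choose the $h_i$ at random in prescribed cosets of $H^W$. Both placements in Lemma~\ref{lem:swap} are almost surely proper. Hence
\[
\sum_{i=1}^{n_0}\langle\ft,\nu_i\rangle\equiv\sum_{i=1}^{n_0}\langle\ft',\nu_i+\nu\rangle
\]
for all types $\ft,\ft'$ and all $\nu_i,\nu$. Increasing $\nu_1$ by $1$ shows that the class of $\langle\ft,\nu+1\rangle-\langle\ft,\nu\rangle$ does not depend on $\ft$ or $\nu$, and so $W$ times this class is zero. Also $n_0\langle\ft,0\rangle\equiv n_0\langle\ft',0\rangle$.

Therefore, if the type counts of a set are multiples of $n_0$ and its values of $\nu$ add up to $0$, its class is determined linearly by its numbers of cells and pairs. This applies to basic blocks and, by Lemma~\ref{lem:root}(ii), to $\cX'$. That lemma then shows that $[\cX']$ is congruent to a multiple of the vector of a basic block.
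\end{proof}

\subsection{Absorbers}

We say that a set with some property can be found \emph{freely} if there is a constant $c>0$ such that, for every $Y\subseteq\cX$ with $|Y|\le cq$, some set of size $O(1)$ with the property is disjoint from $Y$. A random element is \emph{spread} if it takes each value with probability $O(1/q)$. A nonconstant monomial, with bounded exponents, in independent uniform elements of $H$ is spread. To find a set freely, it suffices to construct a random set of $O(1)$ spread elements that almost surely has the property.

\begin{lemma}
\label{lem:switch}
For distinct $\alpha,\beta\in\cX$ of the same kind, one can freely find a set $S$, containing neither, such that $S\cup\{\alpha\}$ and $S\cup\{\beta\}$ are both tileable.
\end{lemma}

\begin{proof}
\emph{Cells.} A \emph{move} $(x_1,\dots,x_{n_0};\gamma)$ consists of cells $x_i$ of one type and an element $\gamma\in H$. For such a move, place $\cP_1$ with $\varphi(\tau_1)=x_1$, $\varphi(\tau_0)=\gamma x_1$, and $h_ix_1=x_i$ for $i\le n_0$. Choose the other $h_i$ and the images of the other basis vectors uniformly and independently. Lemma~\ref{lem:swap} gives a \emph{first} footprint containing the $x_i$ and a \emph{second} containing the $\gamma x_i$ instead. Call these cells and the pairs $h_i/h_j$ with $i<j\le n_0$ \emph{prescribed}.

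Suppose that the prescribed elements are distinct members of $\cX$. Every other element involves a new uniform variable, and so is spread. Almost surely all the elements are distinct. To see this for cells, note that if $h_i\ne h_j$ and $t$ is outside the span of $\tau_0,\tau_1$, then $h_i\varphi(t)=h_j\varphi(t')$ is a nontrivial linear condition on the random images.

A \emph{link} from a cell $\alpha'$, with multiplier $\gamma$, uses new independent uniform cells $x_{il}$ of the type of $\alpha'$, for $i\le n_0$ and $l<n_0$. It consists of the moves
\[
(\gamma^{i-1}\alpha',x_{i1},\dots,x_{i,n_0-1};\gamma)\quad(i\le n_0),\qquad
(\gamma x_{1l},\dots,\gamma x_{n_0l};\gamma^{-1})\quad(l<n_0).
\]
Passing from the union of the first footprints to the union of the second replaces $\alpha'$ by $\gamma^{n_0}\alpha'$ and changes nothing else.

Since $|H|$ is odd, $H^{n_0}=H^W$, so $\beta=\gamma_0^{n_0}\alpha$ for some $\gamma_0\in H$. Join $\alpha$ to $\beta$ by three consecutive links, with multipliers $\gamma_1$, $\gamma_2$, and $\gamma_0/(\gamma_1\gamma_2)$, where $\gamma_1,\gamma_2$ are independent and uniform. The cells on the path strictly between $\alpha$ and $\beta$ are constants times distinct nonconstant monomials in $\gamma_1,\gamma_2$. No two prescribed pairs involve the same set of variables $x_{il}$, and each involves at least one. So all prescribed elements other than $\alpha,\beta$ are spread, and almost surely there are no coincidences except the intended ones. The common part of the two unions is the required set $S$.

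\emph{Pairs.} Fix a vertex $o$ of $\cP_0$, with neighbors $1,\dots,n$. Choose one uniformly random $\varphi$, to be used for all moves. A move is now $(x_1,\dots,x_n;\gamma)$ with entries in $H$. Given $h_o$, put $h_i=h_o/x_i$ for $i\le n$, and choose the other $h_i$ uniformly. This gives the first footprint, and replacing $h_o$ by $\gamma h_o$ gives the second. The effect is to multiply the pairs $x_i$, and the cells at $o$, by $\gamma$.

A link from $\alpha'\in H$ with multiplier $\gamma$ uses an $n\times n$ array with $x_{11}=\alpha'$ and new independent uniform entries elsewhere. It has a move $(x_{i1},\dots,x_{in};\gamma)$ for each row, with $h_o$ uniform in $H^W$. It has a move $(\gamma x_{1l},\dots,\gamma x_{nl};\gamma^{-1})$ for each column, with $h_o$ uniform in $\gamma H^W$, except that the entry $\gamma x_{11}$ is replaced by its inverse. On pairs, the net effect is to replace $\alpha'$ by $\gamma^2\alpha'$. On cells, the row moves and column moves have opposite effects on the numbers of each kind.

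Write $\beta=\gamma_0^2\alpha$ and use three links as before. The prescribed pairs are the entries $x_{il}$ and $\gamma x_{il}$, the points of the path, and quotients of two entries of one move. Apart from $\alpha$ and $\beta$, they are nonconstant monomials times constants. The points of the path involve distinct monomials in $\gamma_1,\gamma_2$ with nonnegative exponents. The only other prescribed pairs that involve the same random entries are
\[
x_{1l},\ \gamma x_{1l},\ x_{1l}/\alpha'\qquad\text{and}\qquad x_{i1},\ \gamma x_{i1},\ \gamma^2\alpha'x_{i1}.
\]
Their quotients are multipliers or points of the path, which almost surely differ from $1$. So almost surely there are no unintended coincidences among pairs. The same holds for cells, because $\varphi$ is random and the elements $h_i$ and $\gamma h_o$ are almost surely distinct. All elements except $\alpha,\beta$ are spread.

We have freely found disjoint sets $S',C,C'$ such that $S'\cup C\cup\{\alpha\}$ and $S'\cup C'\cup\{\beta\}$ are tileable, where $C,C'$ consist of cells and $[C]=[C']$. Match $C$ with $C'$ by kind, and apply the first part of the proof to each matched couple, avoiding all earlier choices. The union of the resulting sets with $S'\cup C\cup C'$ is the required set $S$.
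\end{proof}

\begin{lemma}
\label{lem:absorber}
For each balanced set $C$ of size $O(1)$, one can freely find an \emph{absorber}: a set $A$, disjoint from $C$, such that $A$ and $A\cup C$ are both tileable.
\end{lemma}

\begin{proof}
A block with the same vector as a given block can be found freely, by multiplying each $h_i$ by an independent uniform element of $H^W$. So we can freely find disjoint tileable sets $B,B'$ with $[C]+[B']=[B]$. Match $C\cup B'$ with $B$ by kind, and choose disjoint sets from Lemma~\ref{lem:switch} for the matched couples. Let $A$ be the union of these sets with $B\cup B'$. To tile $A$, join each of them to its element of $B$, and tile $B'$. To tile $A\cup C$, join each to its element of $C\cup B'$, and tile $B$.
\end{proof}

\subsection{Covering almost everything}

We use Kahn's form of the Frankl--R\"odl--Pippenger theorem \cite{Kahn}. For every $n$ and $\eta>0$ there is $\eta'>0$ with the following property. If an $n$-uniform hypergraph has a fractional perfect matching in which the edges through any two vertices have total weight at most $\eta'$, then some matching covers all but a fraction $\eta$ of the vertices.

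\begin{lemma}
\label{lem:nibble}
\begin{enumerate}[(i)]
\item Each $\alpha\in\cX$ lies in $\Omega(q)$ basic blocks that pairwise meet only in $\alpha$.
\item There is a constant $c>0$ such that, if $|Y|\le cq$ and $\cX\setminus Y$ has $g$ times as many cells as pairs, then $\cX\setminus Y$ has a tileable subset that omits only $o(q)$ of its elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Place $\cP_0$ with $\varphi$ and all $h_i$ uniform and independent. Call the random entries of the footprint \emph{roles}. Each of the $N_0$ roles $h_i\varphi(t)$ is uniform on $V^*$, and each of the $N_0/g$ quotients $h_i/h_j$ is uniform on $H$. Any two roles are independent, except that $h_i\varphi(t)$ and $h_j\varphi(t)$ lie in the same $H$-orbit and are independent given this orbit. Conditional on one role being $\alpha\in\cX$, the other roles are spread and the placement is almost surely proper. Choosing blocks one at a time gives (i).

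For a real function $f$ on placements, define its \emph{load} at $\alpha\in\cX$ to be $q$ times the expectation of $f$ multiplied by the number of roles equal to $\alpha$. The constant function $y^2/N_0$ has load $1+O(1/q)$ everywhere. Call $\delta:\cX\to\mathbb R$ \emph{even} if its sum over cells is $g$ times its sum over pairs.

An even function has the same mean on cells as on pairs, up to $O(\|\delta\|_\infty/q)$. Up to this error, it is a constant plus $\delta_1+\delta_2+\delta_3$, where $\delta_1$ is supported on cells and has mean zero on each type, $\delta_2$ is supported on cells, is constant on types, and has mean zero, and $\delta_3$ is supported on pairs and has mean zero. Evaluate $\delta_1$ or $\delta_2$ at one fixed role $h_i\varphi(t)$, or $\delta_3$ at one fixed role $h_i/h_j$, with value $0$ outside $\cX$. By the independence above, the resulting functions on placements have loads $y^{-2}\delta_1$, $|I_t|y^{-2}\delta_2$, and $(2q/|H|)\delta_3$. Hence some $f$ with $\|f\|_\infty=O(\|\delta\|_\infty)$ has load $\delta+O(\|\delta\|_\infty/q)$.

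Now set every function $f$ equal to zero on the placements that are improper or meet $Y$. This changes its load at each point of $\cX\setminus Y$ by $O((c+1/q)\|f\|_\infty)$. The new load is even and vanishes on $Y$. The indicator function of $\cX\setminus Y$ is also even. Start from the constant $y^2/N_0$, and repeatedly correct the difference between this indicator and the current load by the previous paragraph. The first difference is $O(c)$, and each correction multiplies its norm by $O(c)$. For small $c$, the process converges to a bounded nonnegative function with load exactly $1$ on $\cX\setminus Y$.

This gives a fractional perfect matching of $\cX\setminus Y$ by basic blocks. Two roles take two given values with probability $O(q^{-2})$, so the blocks through any two elements have total weight $O(1/q)$. Kahn's theorem gives (ii).
\end{proof}

\subsection{Covering everything}

\begin{thm}
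\label{thm:tile}
For large $q$, the set $\cX'$ is tileable.
\end{thm}

\begin{proof}
Let $\eta>0$ be a small constant. Put each element of $\cX'$ into a set $R$ independently with probability $\eta$. By Lemma~\ref{lem:nibble}(i) and Chernoff's bound, we may assume that $|R|=O(\eta q)$ and that each $\alpha\in\cX$ lies in at least $\eta'q$ blocks inside $R\cup\{\alpha\}$ that pairwise meet only in $\alpha$. Here $\eta'>0$ depends on $\eta$ but not on $q$. After deleting $o(q)$ elements and halving $\eta'$, we may also assume that $R$ has exactly $g$ times as many cells as pairs.

We construct $A\subseteq\cX'\setminus R$, of size $O(\eta q)$, such that $A\cup R'$ is tileable for every balanced $R'\subseteq R$. The monoid of nonnegative vectors in $\cL$ is finitely generated. For each generator choose $|R|$ sets with that vector, and call them \emph{targets}.

For each $n$ there is a \emph{superconcentrator} \cite{Pip}: an acyclic digraph with $O(n)$ nodes and arcs, having $n$ sources and $n$ sinks, in which any set of sources is joined to any equally large set of sinks by disjoint paths. For each kind take such a digraph, and discard surplus sources or sinks. Identify its sources with the elements of $R$ of that kind, its sinks with the elements of targets of that kind, and its other nodes with new elements of that kind. For each node $u$ that is not a source, choose a set $C_u$ such that $C_u\cup\{u\}$ has the vector of a block. Finally, choose an absorber for each target, for each $C_u\cup\{u\}$, and for each $C_u\cup\{u'\}$ with $u'\to u$ an arc.

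These are $O(\eta q)$ choices of bounded size. For small $\eta$, Lemma~\ref{lem:absorber} lets us make them disjointly inside $\cX'\setminus R$. Let $A$ be their union.

Let $R'\subseteq R$ be balanced. Select targets whose vectors add up to $[R']$, and join $R'$ to their union by disjoint paths. If $u$ has a predecessor $u'$ on a path, absorb $C_u\cup\{u'\}$. For every other node $u$ that is not a source, absorb $C_u\cup\{u\}$. This leaves the selected targets, which we absorb, and the unused absorbers, which are tileable. So $A\cup R'$ is tileable. In particular $A$ is tileable.

The set $\cX'\setminus(A\cup R)$ has $g$ times as many cells as pairs. For small $\eta$, Lemma~\ref{lem:nibble}(ii) tiles all but $o(q)$ of its elements. Cover the remaining elements $\alpha$ one at a time by disjoint blocks inside $R\cup\{\alpha\}$. What is left is $A\cup R'$ for some $R'\subseteq R$. By Lemma~\ref{lem:balanced}, $R'$ is balanced, and so $A\cup R'$ is tileable.
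\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:root} and Theorem~\ref{thm:tile}, $\cX$ is partitioned into the footprint of the root pattern and footprints of plain patterns. Take $D_1$ from Lemma~\ref{lem:root}. Each $h\ne1$ equals $h_j/h_i$ for exactly one ordered edge $(i,j)$ of exactly one of these placements. Let $\psi_i:V\to T$ be the surjection dual to $t\mapsto h_i\varphi(t)$, and put $D_h=\psi_i^{-1}(D_{ij})$. We check the conditions of Lemma~\ref{lem:criterion}.

Condition (i) holds because $\psi_j(u,z)=\psi_i(hu,z)$. The coefficient of $D_h$ at $h_i\varphi(t)$ is $\widehat{D_{ij}}(t)$, and its other coefficients vanish. So $D_h$ has density $\rho$, and its nontrivial coefficients are supported on cells, which gives (ii). Finally, $h$ maps $h_i\varphi(t)$ to $h_j\varphi(t)$. Together with Lemma~\ref{lem:root}(i), this shows that the matrix in (iii) is the direct sum of the matrices $M_t$ of all the placements. It is therefore an $(a,b)$-matrix.
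\end{proof}

\section{Future Directions}
\label{sec:future}

The inequality in Definition~\ref{def:adm} was chosen to make Lemma~\ref{lem:E} easy, and we do not expect it to be necessary. The parameters also make sense in odd characteristic. There the case $x=1$ concerns the groups $C_p^r\rtimes C_{(q-1)/2}$ in which \cite{PDSS} found the triangular graphs.

\begin{question}
Fix a prime $p$ and $x,w\in\ZZ[1/p]$ with $a,b>0$. Are the divisibility conditions given by the characters of $G$ sufficient, for large powers $q$ of $p$, for a PDS with the parameters of Theorem~\ref{thm:main}?
\end{question}

Our values of $q$ are enormous. On the other hand, Lemma~\ref{lem:criterion} with a sparse matrix is a much smaller search problem than a search over all subsets of $G$.

\begin{question}
Can patterns be used to find SRGs with open parameters in the range of the tables in \cite{BVM}?
\end{question}

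The Frobenius group $\FF_q\rtimes H$ is essential to our construction, so we end by asking what happens without it.

\begin{question}
Which points of the unit square are limits of shapes of PDSs in nilpotent groups? Which are limits in abelian groups?
\end{question}

\begin{thebibliography}{99}

\bibitem{BKLOT} B. Barber, D. K\"uhn, A. Lo, D. Osthus, and A. Taylor. Clique decompositions of multipartite graphs and completion of Latin squares. \emph{J. Combin. Theory Ser. A} 151 (2017), 146--201.

\bibitem{Brady} A. C. Brady. New strongly regular graphs found via local search for partial difference sets. Preprint, 2025.

\bibitem{BVM} A. E. Brouwer and H. Van Maldeghem. \emph{Strongly Regular Graphs}. Cambridge University Press, 2022.

\bibitem{CW} R. V. Chacon and J. B. Walsh. One-dimensional potential embedding. In \emph{S\'eminaire de Probabilit\'es X}, Lecture Notes in Math. 511, Springer, 1976, 19--23.

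\bibitem{Dillon} J. F. Dillon. Variations on a scheme of McFarland for noncyclic difference sets. \emph{J. Combin. Theory Ser. A} 40 (1985), 9--21.

\bibitem{FDF} D. G. Fon-Der-Flaass. New prolific constructions of strongly regular graphs. \emph{Adv. Geom.} 2 (2002), 301--306.

\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo, and D. Osthus. The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$. \emph{Mem. Amer. Math. Soc.} 284 (2023).

\bibitem{Godsil} C. D. Godsil. Krein covers of complete graphs. \emph{Australas. J. Combin.} 6 (1992), 245--255.

\bibitem{Huang} H. Huang. Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture. \emph{Ann. of Math.} 190 (2019), 949--955.

\bibitem{JK} L. K. J\o rgensen and M. Klin. Switching of edges in strongly regular graphs. I. A family of partial difference sets on 100 vertices. \emph{Electron. J. Combin.} 10 (2003), R17.

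\bibitem{Kahn} J. Kahn. A linear programming perspective on the Frankl--R\"odl--Pippenger theorem. \emph{Random Structures Algorithms} 8 (1996), 149--157.

\bibitem{KM} P. Keevash and R. Mycroft. A geometric theory for hypergraph matching. \emph{Mem. Amer. Math. Soc.} 233 (2015).

\bibitem{Kerdock} A. M. Kerdock. A class of low-rate nonlinear binary codes. \emph{Information and Control} 20 (1972), 182--187.

\bibitem{LN} R. Lidl and H. Niederreiter. \emph{Finite Fields}, second edition. Cambridge University Press, 1997.

\bibitem{Ma} S. L. Ma. A survey of partial difference sets. \emph{Des. Codes Cryptogr.} 4 (1994), 221--261.

\bibitem{McF} R. L. McFarland. A family of difference sets in non-cyclic groups. \emph{J. Combin. Theory Ser. A} 15 (1973), 1--10.

\bibitem{Mont} R. Montgomery. Spanning trees in random graphs. \emph{Adv. Math.} 356 (2019), 106793.

\bibitem{Muz} M. Muzychuk. A generalization of Wallis--Fon-Der-Flaass construction of strongly regular graphs. \emph{J. Algebraic Combin.} 25 (2007), 169--187.

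\bibitem{NS} S. R. Nelson and E. Swartz. Character theoretic techniques for nonabelian partial difference sets. arXiv:2507.23039.

\bibitem{Phillips} C. Phillips. A comprehensive study of clique graphs and clique regular graphs. arXiv:2605.22867.

\bibitem{Pip} N. Pippenger. Superconcentrators. \emph{SIAM J. Comput.} 6 (1977), 298--304.

\bibitem{PDSS} J. Polhill, J. A. Davis, K. Smith, and E. Swartz. Genuinely nonabelian partial difference sets. arXiv:2306.00140.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\bibitem{Wallis} W. D. Wallis. Construction of strongly regular graphs using affine designs. \emph{Bull. Austral. Math. Soc.} 4 (1971), 41--49.

\bibitem{Zsig} K. Zsigmondy. Zur Theorie der Potenzreste. \emph{Monatsh. Math. Phys.} 3 (1892), 265--284.

\end{thebibliography}

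\end{document}
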